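\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
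\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}

\begin{document}

\title[The Jacquet--Rallis theorem for standard modules]{The Jacquet--Rallis theorem for standard modules over local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a standard module of $GL_{p+q}(D)$ carries, up to a scalar, at most one functional that transforms by a given character of $GL_p(D)\times GL_q(D)$. Here $D$ is any central division algebra over any local field, of any characteristic. The same holds for the centralizer of a separable quadratic extension and for the Shalika subgroup. In particular, multiplicity one holds for all irreducible representations in all these cases.
\end{abstract}

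\maketitle \setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a local field, archimedean or not and of any characteristic, and let $D$ be a finite dimensional central division algebra over $F$. Let $E\subset M_N(D)$ be a quadratic \'etale $F$-algebra and let $H$ be its centralizer in $G=GL_N(D)$. When $E=F\times F$ we have $H=GL_p(D)\times GL_q(D)$ with $p+q=N$. Our main result is the following.

\begin{theorem*}[I]
For every standard module $I$ of $G$ and every character $\chi$ of $H$,
$$\dim \Hom_H(I,\chi)\leq 1.$$
In particular, $\dim\Hom_H(\pi,\chi)\leq 1$ for every irreducible admissible representation $\pi$ of $G$.
\end{theorem*}

The theorem does not extend to all induced representations: evaluation at $0$ and evaluation at $\infty$ are independent torus invariant functionals on $C^\infty(\mathbb P^1(F))$.

For $E=F\times F$, Theorem I is a combination of the next two theorems. In them $I(\fm)$ is the standard module with Langlands data $\fm$, $\fs_k$ is the Langlands data of the trivial representation of $GL_k(D)$, and $\Sh_\omega$ is the space of Shalika functionals twisted by a character $\omega$ (see section \ref{Prel}).

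\begin{theorem*}[II]
Let $p\leq q$. For every standard module $I(\fm)$ of $GL_{p+q}(D)$ and all characters $\chi_1,\chi_2$ there is an embedding
$$\Hom_{GL_p(D)\times GL_q(D)}(I(\fm),\chi_1\otimes\chi_2)\hookrightarrow \Sh_{\chi_1\chi_2}\big(I(\fm+\chi_1\fs_{q-p})\big).$$
\end{theorem*}

\begin{theorem*}[III]
For every standard module $I$ of $GL_{2n}(D)$ and every $\omega$ we have $\dim\Sh_\omega(I)\leq 1$.
\end{theorem*}

For $E=F\times F$ and $\operatorname{char}F=0$, the following was known about irreducible representations. The case $D=F$, $\chi=1$ is due to Jacquet and Rallis \cite{JR} and, for archimedean $F$, to Aizenbud and Gourevitch \cite{AG1,AG2}. Most characters were treated in \cite{CS,Lu1} for $D=F$ and $|p-q|\leq 1$. Recently Li, Lu and Xiao \cite{LLX} and Li and Xiao \cite{LX} settled all $p,q,\chi$ when $D$ is $F$ or a quaternion algebra. For general $D$, the case $\chi=1$ was known if $|p-q|\leq 1$ or $\pi$ is unitary \cite{Zha,ALMSY}.

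When $E$ is a field, the pair $(G,H)$ is that of Prasad and Takloo-Bighash \cite{PTB}. Multiplicity one for irreducible representations was proven in \cite{Guo,BM} for $\chi=1$ and $\operatorname{char}F\neq2$, and in \cite{Lu2} for all $\chi$ when $\operatorname{char}F=0$ and $D$ has index at most $2$. For Shalika functionals on irreducible representations see \cite{JR,AGJ,CS,ALMSY}.

Thus Theorem I removes the restrictions on the division algebra and on the characteristic. The statement about standard modules strengthens the results above even for $D=F$ and $\chi=1$. It answers a question left open in the introduction of \cite{ALMSY}. For the pair $(GL_{n+1},GL_n)$ over a non-archimedean field, a theorem of this kind is due to Chan \cite{Cha}.

The proofs in \cite{LLX,LX,Lu2} rely on an automorphism of $G$ that takes each irreducible representation to its contragredient. No such automorphism is available for general $D$. We use the Gelfand--Kazhdan method only for tempered representations and unitary characters, where complex conjugation replaces it. A positivity argument leads from tempered representations to standard modules, provided that $E$ is a field, or that $p=q$ and $\chi$ is in general position. The theta correspondence gives the remaining cases. The point is that the full theta lift of a standard module is controlled by a standard module (Theorem \ref{ThetaStd}).

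\subsection*{Structure of the paper}
Section \ref{Prel} collects the facts that we need on representations and distributions. Section \ref{SecTheta} studies theta lifts and proves Theorem II. Section \ref{SecOrb} contains the positivity argument, and section \ref{SecTemp} treats tempered representations. Theorems I and III are deduced in section \ref{SecEnd}.

\section{Preliminaries and notations}\label{Prel}

\begin{itemize}
\item We write $G_n=GL_n(D)$, and $M_{m,n}$ for the space of $m\times n$ matrices over $D$. We denote the reduced trace by $\tr$ and fix a non-trivial unitary character $\psi$ of $F$.
\item Every character of $G_n$ has the form $\mu\circ\Nrd$ with $\mu$ a character of $F^\times$. We denote it by $\mu$ for all $n$, and write $\mu\pi$ for the twist of $\pi$. The trivial representation of $G_k$ is $1_k$.
\item $\nu(g)$ is the factor by which $g\in G_n$ multiplies the Haar measure of $D^n$. For $z\in F^\times\subset G_1$ we put $|z|=\nu(z)$. We fix $\varpi\in F^\times$ with $|\varpi|<1$, taking $\varpi=1/2$ if $F$ is archimedean.
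\item Representations are smooth. For archimedean $F$ they are Fr\'echet of moderate growth, functionals are continuous and tensor products are completed. We write $\pi^*$ for the space of all functionals, $\widetilde\pi$ for the contragredient and $\Sc$ for Schwartz spaces.
\item All groups $R$ whose modulus we need are unit groups of finite dimensional $F$-algebras. Then $\delta_R(r)$ is the factor by which conjugation by $r$ multiplies the Haar measure of the algebra.
\item Standard parabolic subgroups are block upper triangular. $\Ind$ and $\times$ denote normalized induction.
\end{itemize}

We use Frobenius reciprocity in the following form. If $A$ is a Schwartz space on which $G_n$ acts, and $P$ is parabolic, then
\begin{equation}\label{Frob}
\Hom_{G_n}(A\otimes\Ind_P^{G_n}\rho,\cc)=\Hom_P(A\otimes\rho,\delta_P^{1/2}).
\end{equation}

\subsection{Standard modules}
$ $\\
The \textbf{exponent} $e(\tau)$ of an irreducible essentially tempered representation $\tau$ is the real number for which $\nu^{-e(\tau)}\tau$ is unitary.

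\begin{definition}
Let $\fm=\{\sigma_1,\dots,\sigma_r\}$ be a multiset of irreducible essentially square integrable representations of groups $G_{n_i}$, ordered so that $e(\sigma_1)\geq\dots\geq e(\sigma_r)$. The \textbf{standard module} $I(\fm)$ is $\sigma_1\times\dots\times\sigma_r$. We denote by $\fs_k$ the multiset $\{\nu^{(k-1)/2},\nu^{(k-3)/2},\dots,\nu^{(1-k)/2}\}$ of $k$ characters of $G_1$.
\end{definition}

A product of unitary square integrable representations is irreducible, tempered and independent of the order of the factors \cite{DKV,Bad,BR}. So $I(\fm)$ is well defined, and it is a product of irreducible essentially tempered representations with strictly decreasing exponents. Every irreducible admissible representation is a quotient of a standard module \cite{BW,Sil}.

We need two classical properties of tempered representations. The first is Casselman's criterion; see \cite[Ch.~III]{Wald} and \cite[Ch.~4, 5]{Wall}.

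\begin{theorem}\label{Cass}
Let $\tau=\bigotimes\tau_i$ be an irreducible essentially tempered representation of $\prod G_{n_i}$, and put $e_i=e(\tau_i)$. Let $Q$ be the standard parabolic subgroup with blocks of sizes $n_{i1},n_{i2},\dots\geq0$ in the $i$-th factor. For an integer matrix $t$ let $a(t)$ be the scalar $\varpi^{t_{ij}}$ on the block $(i,j)$.

Then the elements $a(t)$ act through a finite dimensional algebra on the space of functionals on $\tau$ that are invariant under the unipotent radical of $Q$. Each eigencharacter of $\lambda\mapsto\lambda\circ\tau(a(t))$ has absolute value
$$\delta_Q^{1/2}(a(t))\,|\varpi|^{\sum n_{ij}e_it_{ij}+b(t)},$$
where $b$ is a real linear form, and $b(t)\geq0$ whenever $t_{i1}\geq t_{i2}\geq\cdots$ for all $i$.
\end{theorem}

The second is the convergence of the integrals of Godement and Jacquet \cite{GJ}.

\begin{lemma}\label{Zeta}
Let $\pi$ be a representation of $G_n$. Suppose that either $\pi$ is irreducible essentially tempered with $e(\pi)>-1/2$, or $\pi=\nu^s\pi_0$ where $\pi_0$ has finite length and $s\in\R$ is large enough. Then
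$$\zeta(\phi\otimes v)=\int_{G_n}\phi(g)\nu(g)^{n/2}\pi(g)v\,dg$$
converges weakly and defines a continuous surjection $\Sc(M_{n,n})\otimes\pi\to\pi$.
\end{lemma}

\begin{proof}
The matrix coefficients $\langle gv,v'\rangle$ of a tempered representation are bounded by $C(v,v')\Xi(g)$, where $\Xi$ is the Harish-Chandra function. Those of $\pi_0$ are bounded by $C(v,v')$ times a fixed power of $\|g\|+\|g^{-1}\|$. For archimedean $F$ one can take $C$ to be a product of continuous seminorms \cite{Sun,BK}. By the Iwasawa decomposition, $\int|\phi|\,\Xi\,\nu^c\,dg$ converges for $c>(n-1)/2$. So in both cases the integral defines a functional on $\widetilde\pi$.

If $F$ is non-archimedean, this functional is fixed by an open subgroup and hence lies in $\pi$. If $F$ is archimedean, its derivatives are obtained by differentiating $\phi$, so they are all bounded by multiples of one seminorm on $\widetilde\pi$. Applying powers of the Casimir operator of a maximal compact subgroup, we see that it lies in $\pi$ and depends continuously on $\phi$ and $v$. For surjectivity use the functions $g\mapsto\varphi(g)\pi(g)^{-1}v$ with $\varphi\in C_c^\infty(G_n)$.
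\end{proof}

\subsection{Equivariant distributions}
$ $\\
Let a group $R$ act on an $F$-analytic manifold $X$ and let $\rho$ be a representation of $R$. A \textbf{$\rho$-distribution} is a functional $T$ on $C_c^\infty(X,\rho)$. It is \textbf{$\xi$-equivariant} if $T(r\phi)=\xi(r)T(\phi)$, where $(r\phi)(x)=\rho(r)\phi(r^{-1}x)$. The next lemma is a form of Bruhat's method.

\begin{lemma}\label{Bruhat}
Let $T\neq0$ be a $\xi$-equivariant $\rho$-distribution supported on a closed submanifold $Z=R\times_{R_0}Z_0$. Let $\Lambda,U\subset R_0$ be subgroups that fix $Z_0$ pointwise, with $U$ unipotent and $\xi|_U=1$. Suppose that, over $Z_0$, the conormal bundle of $Z$ has a filtration stable under $\Lambda$ and $U$, such that on each graded piece $U$ acts trivially and $\Lambda$ acts by a character $\Lambda\to\varpi^{\Z}$.

Then there are a $U$-invariant functional $\lambda\neq0$ on $\rho$ and a finite product $\gamma$ of these characters (the empty product if $F$ is non-archimedean) such that
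$$\gamma(a)\,\lambda\circ\rho(a)=\xi(a)\delta_{R_0}(a)\delta_R(a)^{-1}\lambda\qquad(a\in\Lambda).$$
\end{lemma}

\begin{proof}
Replace $X$ by the $R$-saturation of a small open set that meets the support. Then $T$ has a finite transversal order $l$, which is $0$ in the non-archimedean case. Its transverse symbol is a non-zero equivariant functional on the test sections over $Z$ of $\rho\otimes\operatorname{Sym}^l(\text{conormal bundle})$. Frobenius reciprocity gives such a functional over $Z_0$, equivariant under $R_0$ with the character $\xi\delta_{R_0}\delta_R^{-1}$ (see \cite{KV} and \cite{BZ}). Restrict it to the first step of the induced filtration of $\operatorname{Sym}^l$ on which it is non-zero, and insert a suitable section of that step. This gives $\lambda$.
\end{proof}

\begin{lemma}\label{Div}
Let $\mu:X\to M_{m,n}$ be submersive along $Z=\mu^{-1}(0)$. A $\rho$-distribution that is unchanged under multiplication by $\psi(\tr b\mu(x))$ for all $b\in M_{n,m}$ factors through restriction to $Z$.
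\end{lemma}

\begin{proof}
It is supported on $Z$, which is enough in the non-archimedean case. In the archimedean case, differentiation in $b$ shows that it is annihilated by the real coordinates of $\mu$. These generate the ideal of $Z$.
\end{proof}

In section \ref{SecTemp} we use Harish-Chandra's submersion principle \cite{HC}, for non-archimedean $F$. Call a submanifold $\Sigma\subset X$ a \textbf{slice} if $R\times\Sigma\to X$ is submersive. The pull-back to $R\times\Sigma$ of an equivariant generalized function $f$ is the product of a character of $R$ and a generalized function $f_\Sigma$ on $\Sigma$. Moreover, $f_\Sigma=0$ if and only if $f$ vanishes on the open set $R\Sigma$. This rests only on the implicit function theorem and is valid in any characteristic.

\subsection{The pairs $(G,H)$}\label{Pairs}
$ $\\
Let $V=D^N$ and $\g=\End_D(V)$. By a \textbf{module} we mean a right $D$-space with a commuting action of $E$. All modules are semisimple. We call a $D$-linear map of modules \textbf{linear} or \textbf{antilinear} according to its behaviour with respect to $E$. Then $\g=\h\oplus\fq$, where $\h$ consists of the linear maps and $\fq$ of the antilinear ones. This decomposition is orthogonal for the trace form, and $H=\h^\times$.

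\begin{definition}
A module is \textbf{balanced} if it has an antilinear automorphism.
\end{definition}

If $E$ is a field then $D\otimes E$ is simple, so every module is balanced. If $E=F\times F$ then $V$ is balanced exactly when $p=q$. A balanced module is determined by its dimension.

A character $\chi$ of $H$ is the composition of the reduced norm $H\to E^\times$ with a character of $E^\times$. We denote the latter by $\chi$ as well and use it for all modules. Put $\omega=\chi|_{F^\times}$, which we also view as a character of $G$. For $h\in H$, $u\in\fq\cap G$, and $x\in\fq$ with $1+x\in G$, we have
\begin{equation}\label{Norms}
\chi(h)\chi(uhu^{-1})=\omega(h),\qquad \chi(-u^2)=\omega(u),\qquad\chi(1-x^2)=\omega(1+x).
\end{equation}
Indeed, over a splitting field the underlying identities of reduced norms are identities of block determinants.

\begin{notation}
For $E=F\times F$ and $s\in\R$ put $\chi_s=\nu^{-s}\otimes\omega\nu^s$.
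\end{notation}

\begin{definition}
The \textbf{Shalika subgroup} of $G_{2n}$ consists of the elements $\diag(h,h)\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $h\in G_n$, $b\in M_{n,n}$. Let $\Psi_\omega$ be its character $\omega(h)\psi(\tr b)$. We denote by $\Sh_\omega(\pi)$ the space of $\Psi_\omega$-equivariant functionals on $\pi$.
\end{definition}

Note that $\Sh_\omega(\pi)=\Sh_{\omega\mu^2}(\mu\pi)$ for any character $\mu$.

\section{Proof of theorem II}\label{SecTheta}

Let $G_m\times G_N$ act on $\Omega=\Sc(M_{m,N})$ by
$$((h,g)\phi)(x)=\nu(h)^{-N/2}\nu(g)^{m/2}\phi(h^{-1}xg).$$
For a representation $\pi$ of $G_N$ put $\Theta_m^*(\pi)=\Hom_{G_N}(\Omega\otimes\pi,\cc)$. This $G_m$-module is the dual of the full theta lift. In the first two subsections we bound it for standard modules. In the third we relate it to linear periods.

\subsection{The lift of an induced representation}
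$ $\\
Throughout this section, the $\sigma_i$ are irreducible and essentially square integrable.

\begin{lemma}\label{Sing}
Let $\pi=\sigma_1\times\dots\times\sigma_r$ be a representation of $G_n$.\\
(i) Suppose that all $e(\sigma_i)>-1/2$. Let $T$ be a functional on $\Sc(M_{m,n})\otimes\pi$, invariant under $\phi(x)\mapsto\nu(g)^{n/2}\pi(g)\phi(xg)$. If $T$ vanishes on the set of matrices of rank $n$, then $T=0$.\\
(ii) The same holds for $\Sc(M_{n,m})\otimes\pi$ and the action $\phi(y)\mapsto\nu(g)^{-n/2}\pi(g)\phi(g^{-1}y)$, if all $e(\sigma_i)<1/2$.
\end{lemma}

\begin{proof}
The isomorphism $g\mapsto(g^t)^{-1}$ from $G_n$ to $GL_n(D^{op})$ reduces (ii) to (i). To prove (i), let $P$ be the inducing parabolic, with blocks of sizes $n_i$, and let $\rho=\nu^{n/2}\bigotimes\sigma_i$. By \eqref{Frob}, $T$ corresponds to a $\delta_P^{1/2}$-equivariant $\rho$-distribution supported on the matrices with non-zero kernel. Suppose that it is non-zero.

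Stratify $M_{m,n}$ by the $P$-orbit of $\ker x$. There are finitely many strata, so on some $P$-stable open set the distribution is non-zero and supported on a single closed stratum $Z=P\times_{P_K}Z_0$. Here $K$ is spanned by the first $k_i$ basis vectors of the $i$-th block for all $i$, $k=\sum k_i\geq1$, and $Z_0=\{x\mid\ker x=K\}$.

Put $k_i'=n_i-k_i$. Let $Q\subset\prod G_{n_i}$ be the standard parabolic with blocks $(k_i,k_i')$, and let $U$ be its unipotent radical. Let $a$ be $\varpi$ on $K$ and $1$ on the other basis vectors. Both $U$ and $a$ fix $Z_0$ pointwise. The conormal spaces of $Z$ along $Z_0$ lie in the dual of $\Hom_D(K,D^m)$, on which $U$ acts trivially and $a$ acts by $\varpi$. By Lemma \ref{Bruhat}, $a$ has an eigenvalue on the $U$-invariant functionals on $\rho$ whose absolute value is at least $\delta_{P_K}(a)\delta_P(a)^{-1/2}$.

Let $A,B,C$ be the sums of $k_ik_j'$ over $i<j$, $i>j$ and $i=j$ respectively. Then $\delta_P(a)=|\varpi|^{A-B}$, $\delta_{P_K}(a)=|\varpi|^{A+C}$ and $\delta_Q(a)=|\varpi|^C$. Hence
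$$\delta_{P_K}(a)\delta_P(a)^{-1/2}=\delta_Q(a)^{1/2}|\varpi|^{k(n-k)/2}.$$
Theorem \ref{Cass} now gives $kn/2+\sum k_ie(\sigma_i)\leq k(n-k)/2$. This is impossible, since the left side is greater than $k(n-1)/2$.
\end{proof}

\begin{proposition}\label{Lift}\footnote{The proof uses the mixed model behind Kudla's filtration \cite{Kud}. Compare \cite{Min}.}
Let $k=m-N\geq0$. Let $\pi_+$ be a product of $\sigma_i$ with exponents $>-(k+1)/2$, and $\pi_-$ a product of $\sigma_i$ with exponents $<(k+1)/2$, such that $\pi_+\times\pi_-$ is a representation of $G_N$. Then there is a $G_m$-equivariant embedding
$$\Theta^*_m(\pi_+\times\pi_-)\hookrightarrow(\pi_+\times1_k\times\pi_-)^*.$$
\end{proposition}

\begin{proof}
Let $P$ be the inducing parabolic and $M=G_{n_+}\times G_{n_-}$ its Levi subgroup. By \eqref{Frob}, an element of the left side is a $\delta_P^{1/2}$-equivariant functional $T$ on $\Omega\otimes\pi_+\otimes\pi_-$. Apply the partial Fourier transform
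$$\phi\mapsto\int\phi(x,x')\psi(\tr yx')\,dx',\qquad x\in M_{m,n_+},\ y\in M_{n_-,m}.$$
In the new model, the unipotent radical of $P$ acts by the multipliers $\psi(-\tr b\,yx)$. An element $(h,g)\in G_m\times M$ acts on $\pi_+\otimes\pi_-$-valued functions by
$$((h,g)\phi)(x,y)=\nu(h)^{\frac{n_--n_+}2}\nu(g_+)^{\frac m2}\nu(g_-)^{-\frac m2}\,(\pi_+(g_+)\otimes\pi_-(g_-))\,\phi(h^{-1}xg_+,g_-^{-1}yh).$$

Let $X^\circ$ be the open set where $x$ is injective and $y$ is surjective. We claim that $T$ is determined by its restriction to $X^\circ$. Suppose that this restriction is zero. Recall that $\delta_P(g)=\nu(g_+)^{n_-}\nu(g_-)^{-n_+}$. Fixing a test function of $y$ and a vector of $\pi_-$, and applying Lemma \ref{Sing}(i) to $\nu^{k/2}\pi_+$, we see that $T$ vanishes wherever $y$ is surjective. Then Lemma \ref{Sing}(ii), applied to $\nu^{-k/2}\pi_-$, gives $T=0$.

The map $(x,y)\mapsto yx$ is submersive on $X^\circ$. By Lemma \ref{Div}, $T|_{X^\circ}$ is a distribution on $\{(x,y)\in X^\circ\mid yx=0\}$. This set is a principal $M$-bundle over the variety of flags $\operatorname{im}x\subset\ker y\subset D^m$. Hence $T|_{X^\circ}$ factors through the integration along the fibers
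\begin{equation}\label{Fiber}
\phi\mapsto f_\phi,\qquad f_\phi(h)=\int_M\delta_P^{-1/2}(g)\,((h,g)\phi)(x_0,y_0)\,dg.
\end{equation}
Here $x_0$ is the inclusion of the first $n_+$ coordinates and $y_0$ is the projection to the last $n_-$ coordinates.

Multiply $h$ on the left by an element of the standard parabolic of type $(n_+,k,n_-)$ with diagonal blocks $a,b,c$. The substitution $g\mapsto(a,c)g$ shows that $f_\phi(h)$ is multiplied by
$$\nu(a)^{\frac{m-n_+}2}\nu(b)^{\frac{n_--n_+}2}\nu(c)^{-\frac{m-n_-}2}\,\pi_+(a)\otimes\pi_-(c).$$
So \eqref{Fiber} is a $G_m$-equivariant map of the test functions on $X^\circ$ onto $\pi_+\times1_k\times\pi_-$.
\end{proof}

\subsection{The lift of a standard module}

\begin{lemma}\label{Comm}
If $\sigma$ is irreducible essentially square integrable and $|e(\sigma)|<(k+1)/2$, then $\sigma\times1_k\cong1_k\times\sigma$.
\end{lemma}

\begin{proof}
Apply the last proof with $\pi_+=\sigma$ and $n_-=0$. By Lemma \ref{Zeta} for $\nu^{k/2}\sigma$, the integral \eqref{Fiber} converges on all of $\Omega\otimes\sigma$. It gives a $G_N$-invariant and $G_m$-equivariant surjection $A_+:\Omega\otimes\sigma\to\sigma\times1_k$. Any $T\in\Theta_m^*(\sigma)$ agrees on $X^\circ$ with some $\lambda\circ A_+$, and is therefore equal to it. So $\ker A_+$ is the common kernel of the elements of $\Theta^*_m(\sigma)$.

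Now take $\pi_-=\sigma$ and $n_+=0$. After the substitution $g\mapsto(g^t)^{-1}$, Lemma \ref{Zeta} applies again, because $k/2-e(\sigma)>-1/2$. We get a surjection $A_-:\Omega\otimes\sigma\to1_k\times\sigma$ with the same kernel.
\end{proof}

\begin{lemma}\label{Insert}
Let $\fm=\{\sigma_1,\dots,\sigma_r\}$ have non-increasing exponents $e_i$. Let $c\in\R$ and $0\leq a\leq r$. Suppose that $e_i>c-\frac{k+1}2$ for $i\leq a$, and $e_i<c+\frac{k+1}2$ for $i>a$. Then
$$\sigma_1\times\dots\times\sigma_a\times\nu^c1_k\times\sigma_{a+1}\times\dots\times\sigma_r$$
is a quotient of $I(\fm+\nu^c\fs_k)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Put $y=c+\frac{k-1}2$ and let $a'$ be the number of $i$ with $e_i\geq y$. If $a<i\leq a'$ or $a'<i\leq a$, then $|e_i-c|<\frac{k+1}2$. By Lemma \ref{Comm} we can move $\nu^c1_k$ past these factors, so we may assume $a=a'$.

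The character $\nu^c1_k$ is a quotient of $\nu^y1_1\times\nu^{c-1/2}1_{k-1}$. The sequence $\sigma_1,\dots,\sigma_a,\nu^y1_1,\sigma_{a+1},\dots,\sigma_r$ has non-increasing exponents. The first $a+1$ of them are $\geq y$, and the others are $<y=(c-\frac12)+\frac k2$. So the induction hypothesis applies with $(a+1,c-\frac12,k-1)$ in place of $(a,c,k)$.
\end{proof}

\begin{theorem}\label{ThetaStd}\footnote{For irreducible representations and non-archimedean $F$, the rule $\fm\mapsto\fm+\fs_{m-N}$ for the small theta lift is due to M\'inguez \cite{Min}. For full theta lifts of irreducible representations see \cite{FSX,Xue}.}
For $m\geq N$ and any standard module $I(\fm)$ of $G_N$, there is a $G_m$-equivariant embedding $\Theta_m^*(I(\fm))\hookrightarrow I(\fm+\fs_{m-N})^*$.
\end{theorem}

\begin{proof}
Write $I(\fm)=\pi_+\times\pi_-$, where $\pi_+$ collects the factors with non-negative exponents. Apply Proposition \ref{Lift}, and then Lemma \ref{Insert} with $c=0$.
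\end{proof}

\subsection{Linear periods and Shalika functionals}

\begin{lemma}\label{Period}\footnote{This is a version of an identity of Gan \cite[Theorem 3.1]{Gan}. See \cite{Gen} for $D=\R,\cc$.}
Let $\pi$ be a finite length representation of $G_N$, $N=p+q$, and let $\eta$ be a character. Then $\Hom_{G_p\times G_q}(\pi,1\otimes\eta)$ is isomorphic to the space of $\Psi_\eta$-equivariant elements of $\Theta^*_{2q}(\pi)$.
\end{lemma}

\begin{proof}
Apply the partial Fourier transform
$$\phi\mapsto\int\phi\begin{pmatrix}x\\ \beta\end{pmatrix}\psi(\tr x\alpha)\,dx,\qquad\alpha\in M_{N,q},\ \beta\in M_{q,N}.$$
In the new model $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ acts by the multiplier $\psi(\tr b\beta\alpha)$, and $(\diag(h,h),g)$ sends $\phi$ to $\phi(g^{-1}\alpha h,h^{-1}\beta g)$. By Lemma \ref{Div}, a $\Psi_\eta$-equivariant element of $\Theta_{2q}^*(\pi)$ is a $\pi$-distribution on the closed submanifold $Z=\{\beta\alpha=1\}$.

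The group $G_N$ is transitive on $Z$. Let $\alpha_0$ and $\beta_0$ be the inclusion of the last $q$ coordinates and the projection to them. The stabilizer of $(\alpha_0,\beta_0)$ in $G_q\times G_N$ consists of the pairs $(h,\diag(g_1,h))$. By Frobenius reciprocity, the equivariant distributions on $Z$ are exactly
$$\phi\otimes v\mapsto\int_{G_p\backslash G_N}\phi(g^{-1}\alpha_0,\beta_0g)\,\ell(\pi(g)v)\,dg,\qquad\ell\in\Hom_{G_p\times G_q}(\pi,1\otimes\eta).$$
For archimedean $F$ they extend to Schwartz functions. Indeed, $\pi$ has moderate growth, and each $(\alpha,\beta)\in Z$ is represented by an element $g$ with $g^{\pm1}$ polynomially bounded: let the columns of $g^{-1}$ be an orthonormal basis of $\ker\beta$, followed by the columns of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Put $\eta=\chi_2\chi_1^{-1}$. The space in question is $\Hom_{G_p\times G_q}(I(\chi_1^{-1}\fm),1\otimes\eta)$. By Lemma \ref{Period} and Theorem \ref{ThetaStd} with $m=2q$, it embeds into
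$$\Sh_\eta(I(\chi_1^{-1}\fm+\fs_{q-p}))=\Sh_{\chi_1\chi_2}(I(\fm+\chi_1\fs_{q-p})).$$
\end{proof}

We will also need an inequality in the other direction. It plays the role of the zeta integrals of \cite{FJ}.

\begin{corollary}\label{Back}
Let $\pi$ be a finite length representation of $G_{2n}$. Then
$$\dim\Sh_\omega(\pi)\leq\dim\Hom_{G_n\times G_n}(\pi,\chi_s)$$
for all large $s$. If $\pi$ is irreducible and tempered, this also holds for $s=0$.
\end{corollary}

\begin{proof}
Take $m=N=2n$. The surjection $\zeta:\Omega\otimes\nu^s\pi\to\nu^s\pi$ of Lemma \ref{Zeta} is $G_N$-invariant and $G_m$-equivariant. So it embeds $(\nu^s\pi)^*$ into $\Theta_{2n}^*(\nu^s\pi)$. Now apply Lemma \ref{Period} with $\eta=\omega\nu^{2s}$.
\end{proof}

\section{Reduction to tempered representations}\label{SecOrb}

We first describe the orbits of $H$ on flags, in a way that does not depend on the characteristic. Then we show that, for balanced $V$ and suitable $\chi$, only one orbit contributes to the periods of a standard module.

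\subsection{Computation of orbits and stabilizers}
$ $\\
Write $E=F\oplus F\theta$. Let $0=\cF_0\subset\cF_1\subset\dots\subset\cF_r=V$ be a flag of $D$-subspaces.

\begin{lemma}\label{Orbits}
There is a decomposition $V=\bigoplus_{i,j=1}^rV_{ij}$ into $D$-subspaces such that $\cF_k=\bigoplus_{i\leq k}\bigoplus_jV_{ij}$, each $V_{ii}$ is a submodule, and $\theta$ maps $V_{ij}$ isomorphically onto $V_{ji}$ for $i<j$. In particular, $H$ has finitely many orbits on flags.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. It suffices to split off one non-zero summand of the required form by a linear projection that preserves the flag. Let $i$ be minimal with $\cF_i\neq0$, and choose $0\neq v\in\cF_i$. Let $j\geq i$ be minimal with $\theta v\in\cF_j$. If $j=i$, any linear projection onto $vD+\theta vD$ will do.

If $j>i$, choose a $D$-linear functional $\lambda$ with $\lambda(\cF_{j-1})=0$ and $\lambda(\theta v)=1$. Then
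$$w\mapsto\theta v\,\lambda(w)-v\,\lambda(\bar\theta w)$$
is a linear projection onto $vD\oplus\theta vD$. It maps $\cF_{j-1}$ into $vD$, so it preserves the flag.
\end{proof}

\begin{notation}
Let $P$ be the stabilizer of the flag, $\fp$ its Lie algebra and $\fn$ the nilradical of $\fp$. Put $S=P\cap H$ and $n_{ij}=\dim V_{ij}=n_{ji}$. Let $Q$ be the standard parabolic subgroup of $M=\prod GL(\cF_i/\cF_{i-1})$ with blocks $V_{i1},\dots,V_{ir}$ in the $i$-th factor.

For $i\leq j$ let $W_{ij}$ be the submodule $V_{ij}+V_{ji}$. For a symmetric integer matrix $t$ let $a(t)\in S$ act on $W_{ij}$ by $\varpi^{t_{ij}}$. These elements form a group $\Lambda$.
\end{notation}

The algebra $\fp\cap\h$ contains the projections to the $W_{ij}$. So it is the sum of its block diagonal part $\fl$ and its off-diagonal part $\fr$.

\begin{lemma}\label{Stab}$ $\\
(i) An element of $\fp\cap\h$ can have a non-zero component $W_{ij}\to W_{kl}$ only if $k\leq i$ and $l\leq j$. In particular, $\fr$ is a nilpotent ideal. Moreover, $\fn\cap\h\subset\fr$.\\
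(ii) The image of $U=1+\fr$ in $M$ is the unipotent radical of $Q$.\\
(iii) The conormal space to $PH\subset G$ at $1$ is $\fn\cap\fq$. If all the $V_{ii}$ are balanced, it is isomorphic to $\fn\cap\h$ as a representation of $\Lambda$, and $\delta_S^2=\delta_P\delta_Q$ on $\Lambda$.
\end{lemma}

\begin{proof}
(i) A linear map $W_{ij}\to W_{kl}$ preserves the flags if and only if it maps $V_{ij}$ into $\cF_i$ and $W_{ij}$ into $\cF_j$. Suppose that it does so and is non-zero. Since $V_{ij}$ generates $W_{ij}$, we get $k\leq i$. Since $\cF_{l-1}\cap W_{kl}$ contains no non-zero submodule, we get $l\leq j$. The last assertion holds because an element of $\fl$ is determined by its action on the graded space.

(ii) If $l\leq i$, all linear maps $W_{ij}\to W_{kl}$ preserve the flags. If $k\leq i<l\leq j$, those that do are the linear extensions of the $D$-linear maps $V_{ij}\to V_{kl}$. Let $(k,l)\neq(i,j)$. The map induced on the graded space is zero except in three cases:
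\begin{itemize}
\item $l=i$, where it goes from $V_{ij}$ to $V_{ik}$;
\item $k=i<l<j$, where it goes from $V_{ij}$ to $V_{il}$;
\item $k<i<l=j$, where it goes from $V_{ji}$ to $V_{jk}$.
\end{itemize}
In each case all $D$-linear maps arise. In the first case this is because, for a $D$-space $L$, a linear map from $E\otimes L$ can be prescribed freely on $L$, and a linear map to $E\otimes L$ can be prescribed freely modulo $L$. Together, the three cases give exactly the spaces $\Hom_D(V_{ij},V_{ij'})$ with $i$ arbitrary and $j'<j$.

(iii) The orthogonal complement of $\fp+\h$ is $\fn\cap\fq$. For an $S$-module $Y$, let $\Delta_Y$ be the character by which $S$ scales its Haar measure. Since $G$ and $H$ are unimodular, the exact sequence
$$0\to\fp\cap\h\to\fp\oplus\h\to\g\to(\fn\cap\fq)^*\to0$$
gives
\begin{equation}\label{Mod}
\delta_S=\delta_P\,\Delta_{\fn\cap\fq}^{-1}.
\end{equation}
On the other hand, $\Lambda$ centralizes $\fl$, so (ii) gives $\delta_S=\delta_Q\,\Delta_{\fn\cap\h}$ on $\Lambda$.

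Suppose that all the $V_{ii}$ are balanced. Let $u$ be any antilinear automorphism on each $V_{ii}$, and the conjugation of $E$ on $W_{ij}=E\otimes V_{ij}$ for $i<j$. Then $u$ lies in $P\cap\fq$ and commutes with $\Lambda$. Multiplication by $u$ identifies $\fn\cap\fq$ with $\fn\cap\h$. Multiplying the two formulas for $\delta_S$ finishes the proof.
\end{proof}

\subsection{Only one orbit contributes}

\begin{lemma}[Key lemma]\label{Key}\footnote{Orbit by orbit analysis of periods of standard modules is a familiar method; see e.g. \cite{ALMSY,HP} and the references there.}
Let $V$ be balanced and $\omega$ unitary. Let $I=\tau_1\times\dots\times\tau_r$, where the $\tau_i$ are irreducible essentially tempered with exponents $e_1>\dots>e_r$. If $E=F\times F$, assume that $\chi=\chi_s$, where $s$ lies outside a certain countable set depending on $I$. Suppose that $\Hom_H(I,\chi)\neq0$.

If $r$ is even then $\dim\Hom_H(I,\chi)=1$. If $r$ is odd then the middle factor $\tau_0:=\tau_{(r+1)/2}$ is tempered, and
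$$\dim\Hom_H(I,\chi)\leq\dim\Hom_{H_0}(\tau_0,\chi),$$
where $H_0$ is the automorphism group of a balanced module.
\end{lemma}

\begin{proof}
Let $P$ be the inducing parabolic and $\tau=\bigotimes\tau_i$. Integration over $P$ maps $C_c^\infty(G,\tau)$ onto $I$. So a non-zero element of $\Hom_H(I,\chi)$ gives a non-zero $\tau$-distribution on $G$, equivariant under $P\times H$ with the character $\delta_P^{1/2}\otimes\chi$. Take a double coset that is open in its support. After conjugating $P$ we may assume that it is $PH$, and use the notation above.

Filter the conormal space by the weights of the element $a(t)$ with $t_{ij}=-i-j$. By Lemma \ref{Stab}(i), $U$ acts trivially on the graded pieces, and these are sums of eigenspaces of $\Lambda$. So Lemma \ref{Bruhat} applies. By Lemma \ref{Stab}(ii), it gives a functional $\lambda\neq0$ on $\tau$, invariant under the unipotent radical of $Q$, such that
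$$\gamma(a)\,\lambda\circ\tau(a)=\chi(a)\delta_S(a)\delta_P(a)^{-1/2}\lambda\qquad(a\in\Lambda).$$
The space of all such functionals is stable under the elements $a(t)$ of Theorem \ref{Cass}, for $t$ symmetric or not. Hence it contains an eigenvector for all of them. Write the absolute value of $\gamma(a(t))$ as $|\varpi|^{c(t)}$. For symmetric $t$ we obtain
\begin{equation}\label{Exp}
|\varpi|^{\sum n_{ij}e_it_{ij}+b(t)+c(t)}=\big(|\chi|\,\delta_S\,\delta_P^{-1/2}\delta_Q^{-1/2}\big)(a(t)).
\end{equation}
The orbit and the linear forms $b$ and $c$ range over a countable set that does not depend on $\chi$.

Suppose that some $V_{ii}$ is not balanced. Then $E=F\times F$ and $V_{ii}$ has type $(p',q')$ with $p'\neq q'$. Let $t$ be the matrix unit at $(i,i)$. Then $|\chi_s(a(t))|=|\varpi|^{s(q'-p')}$, so \eqref{Exp} determines $s$. These are the countably many values that we exclude.

Hence all the $V_{ii}$ are balanced. Then the reduced norm of $a(t)$ lies in $F^\times\subset E^\times$, so $|\chi(a(t))|=1$. By Lemma \ref{Stab}(iii), equation \eqref{Exp} becomes
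$$\sum_{i,j}n_{ij}e_it_{ij}+b(t)+c(t)=0.$$
By linearity this holds for all real symmetric $t$. Take $t_{ij}=e_i+e_j$. The rows of $t$ are decreasing, so $b(t)\geq0$. By Lemma \ref{Stab}(i) and (iii), $c(t)$ is a non-negative combination of differences $t_{kl}-t_{ij}$ with $k\leq i$ and $l\leq j$, so $c(t)\geq0$. Since $n_{ij}=n_{ji}$, we conclude that
$$\frac12\sum_{i,j}n_{ij}(e_i+e_j)^2=\sum_{i,j}n_{ij}e_i(e_i+e_j)\leq0.$$
Thus $n_{ij}\neq0$ implies $e_j=-e_i$. So the set of exponents is symmetric about $0$, and $n_{ij}\neq0$ only for $j=r+1-i$.

These conditions determine the double coset. For this coset $\fr=0$ by Lemma \ref{Stab}(i). So the conormal space is zero and the coset is open. We have shown that restriction to it is injective on $\Hom_H(I,\chi)$.

The stabilizer is $S=\prod_{i\leq r/2}GL(V_{i,r+1-i})\times H_0$, where $H_0$ is absent for even $r$. It is unimodular, and $\delta_P|_S=1$ by \eqref{Mod}. So $\Hom_H(I,\chi)$ embeds into $\Hom_S(\tau,\chi)$. The $i$-th factor of $S$ acts diagonally on $\tau_i\otimes\tau_{r+1-i}$. By Schur's lemma, the space of functionals on this tensor product that transform by a given character has dimension at most one. The lemma follows.
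\end{proof}

\section{The tempered case}\label{SecTemp}

In this section $V$ is balanced. In the first two subsections $F$ is non-archimedean. We follow the scheme of \cite{JR,AG1}, with explicit slices in place of Harish-Chandra descent, and with a twisted form of $g\mapsto g^{-1}$ that allows any character.

When $V=V'\oplus V''$, primes indicate the objects attached to the summands. We denote by $\mathcal U\subset\fq'$ the set of elements all of whose eigenvalues, as $F$-linear operators, are smaller in absolute value than a sufficiently small constant. It is open, closed and stable under conjugation, and it contains all the nilpotent elements.

\subsection{Invariant distributions on $\fq$}

\begin{proposition}\label{Lin}
A generalized function on $\fq$ that is invariant under conjugation by $H$ is invariant under conjugation by any $u\in\fq\cap G$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$ and assume $V\neq0$. The group $H\cup uH$ preserves the trace form on $\fq$, and hence the Haar measure. So we need not distinguish between generalized functions and distributions. Let $f$ be $H$-invariant, and suppose that $u$ acts on it by $-1$. We have to show that $f=0$.

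\emph{Step 1: $f$ is supported on the nilpotent elements.} Let $x_0\in\fq$ be non-nilpotent. Decompose $V=V'\oplus V''$ so that $x_0$ is nilpotent on $V'$ and invertible on $V''\neq0$. Then $V''$ is balanced, and hence so is $V'$. Let $u'$ be an antilinear automorphism of $V'$.

Let $\Sigma$ be the set of $x\oplus y$ with $x\in\mathcal U$ and $y\in\fq''$ close to $x_0|_{V''}$. Since $x$ and $y$ have no common eigenvalue, $\operatorname{ad}(x\oplus y)$ is invertible on the off-diagonal blocks. It interchanges linear and antilinear maps, so $\Sigma$ is a slice. Conjugation by $u'\oplus y\in uH$ shows that $f_\Sigma(u'xu'^{-1},y)=-f_\Sigma(x,y)$. As $f_\Sigma$ is $H'$-invariant in $x$, the induction hypothesis gives $f_\Sigma=0$.

\emph{Step 2: reduction to one orbit.} The kernels and images of the powers of a nilpotent $x\in\fq$ are submodules. So the usual proof of the Jordan form decomposes $V$ into blocks $L\oplus xL\oplus\dots\oplus x^{l-1}L$, with $L$ a simple module. In particular there are finitely many nilpotent orbits. Suppose that $f\neq0$, and let the orbit of $x$ be open in the support of $f$. The restriction of $f$ to it is a non-zero multiple of a positive invariant measure $\mu$.

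If $E$ is a field, each $L$ has an antilinear automorphism. It extends to an antilinear automorphism of the block that commutes with $x$. So the orbit is $u$-stable and $u\mu=-\mu$, which contradicts positivity.

\emph{Step 3: $E=F\times F$.} Now $\fq$ consists of the pairs $(X,Y)$ of $n\times n$ matrices, where $N=2n$. Step 1 also applies to the Fourier transform of $f$ with respect to the trace form. So both $f$ and its Fourier transform are unchanged under multiplication by $\psi(b\tr XY)$, $b\in F$. Pass to the model
$$\phi^\flat(X,X')=\int\phi(X,Y)\psi(\tr X'Y)\,dY.$$
There, these multiplications become the substitutions $(X,X')\mapsto(X,X'+bX)$, and the Fourier transform becomes $(X,X')\mapsto(-X',X)$. Hence $f$ is invariant under two opposite unipotent subgroups of $SL_2(F)$, and so under $(X,X')\mapsto(zX,z^{-1}X')$. In the original model this says that
\begin{equation}\label{Hom}
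f(\phi(z\,\cdot))=|z|^{-n^2}f(\phi)\qquad(z\in F^\times).
\end{equation}

Choose a Jordan basis for $x$ as in Step 2. Let $d(z)\in H$ act on the basis $v,xv,\dots,x^{l-1}v$ of a block by $z^{1-l},z^{3-l},\dots,z^{l-1}$. Then $d(z)xd(z)^{-1}=z^2x$. The centralizer $\h_x$ is cut out by equations saying that certain matrix entries are equal or are zero. So it has a $D$-basis of eigenvectors for $d(z)$, and the sum $\kappa$ of their weights does not depend on $D$ or $F$. For $D=F$ of characteristic zero, $\kappa$ is the trace on $\h_x$ of the semisimple element of an $sl_2$-triple through $x$. The Key lemma of \cite[\S3.2]{AG1} (compare \cite[Lemma 3.1]{JR}) states that this trace is less than $2n^2$.

Conjugation by $d(z)^{-1}$ scales the measure of $\h/\h_x$ by $|z|^\kappa$. Therefore $\mu(\phi(z^2\,\cdot))=|z|^{-\kappa}\mu(\phi)$. Since $\kappa<2n^2$, this contradicts \eqref{Hom}.
\end{proof}

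\subsection{Equivariant distributions on $G$}

\begin{lemma}\label{Normal}
Every coset $Hg$ contains an element $(1+x_0)\oplus u''(1+y_0)$. Here $V=V'\oplus V''$ is a decomposition into balanced modules, $x_0\in\fq'$ is nilpotent, $u''\in\fq''$ is invertible and $y_0\in\fq''$.
\end{lemma}

\begin{proof}
Write $g=a+b$ and $g^{-1}=a_1+b_1$, with $a,a_1\in\h$ and $b,b_1\in\fq$. Then
$$a_1a+b_1b=1,\qquad a_1b+b_1a=0,\qquad ab_1+ba_1=0.$$
It follows that both $a$ and $b$ intertwine $b_1b\in\h$ with $bb_1\in\h$. Let $V=V'\oplus V''$ be the decomposition into the parts where $b_1b$ is nilpotent and invertible. Let $V=V_1'\oplus V_1''$ be the same decomposition for $bb_1$. Then $a$, $b$ and $g$ respect these decompositions, so the dimensions of the summands match.

As $a_1a$ is invertible on $V'$, the map $a:V'\to V_1'$ is an isomorphism of modules. Hence $V''\cong V_1''$ too. Multiplying $g$ on the left by an element of $H$, we may assume that $V_1'=V'$, $V_1''=V''$ and $a|_{V'}=1$.

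The map $u''=b|_{V''}$ is invertible, so $V''$ and $V'$ are balanced. Put $y_0=u''^{-1}a|_{V''}$ and $x_0=b|_{V'}$. On $V'$ we have $b_1b=-x_0^2(1-x_0^2)^{-1}$, so $x_0$ is nilpotent.
\end{proof}

\begin{theorem}\label{Group}
Let $f$ be a generalized function on $G$ such that $f(h_1gh_2)=\chi(h_1h_2)f(g)$ for $h_1,h_2\in H$. Then $f(g)=\omega(g)f(ug^{-1}u^{-1})$ for any $u\in\fq\cap G$.
\end{theorem}

\begin{proof}
Denote the right side by $f^*(g)$. It does not depend on $u$, since $f$ is invariant under conjugation by $H$. By \eqref{Norms} it has the same equivariance as $f$. So it suffices to compare $f$ and $f^*$ near an element as in Lemma \ref{Normal}. Let $\Sigma$ consist of the elements
$$g(x,y)=(1+x)\oplus u''(1+y),$$
where $x\in\mathcal U$ and $y\in\fq''$ is close to $y_0$.

Let us check that $\Sigma$ is a slice for $H\times H$, that is, that $\h g+g\h+\fq'+u''\fq''=\g$ for $g=g(x,y)$. The diagonal blocks are clearly contained in the left side. For the block $\Hom_D(V',V'')$ consider the map
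$$(\xi,\eta)\mapsto\xi(1+x)-u''(1+y)\eta$$
on pairs of linear maps $V'\to V''$. Its source and target have the same dimension. An element of its kernel satisfies $\xi=u''y\eta$ and $\xi x=u''\eta$, so $\eta=y\eta x$. Since the eigenvalues of $x$ are small, $\eta=\xi=0$. The block $\Hom_D(V'',V')$ leads in the same way to $\eta=x\eta y$.

Let $u'$ be an antilinear automorphism of $V'$ and put $\hat x=u'xu'^{-1}$. Conjugation by $\eps=\theta-\bar\theta\in E^\times$ is $1$ on $\h$ and $-1$ on $\fq$. Take $u=\eps(u'\oplus u'')$. Using $(1+x)^{-1}=(1-x)(1-x^2)^{-1}$, and likewise for $y$, we find
$$u\,g(x,y)^{-1}u^{-1}=g(\hat x,y)\,h^{-1},\qquad h=(1-\hat x^2)\oplus(-u''^2)(1-y^2)\in H.$$
By \eqref{Norms}, $\chi(h)=\omega(g(x,y))$. Hence $f^*_\Sigma(x,y)=f_\Sigma(\hat x,y)$. Since $f_\Sigma$ is $H'$-invariant in $x$, Proposition \ref{Lin} gives $f^*_\Sigma=f_\Sigma$.
\end{proof}

\subsection{Multiplicity one for tempered representations}
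$ $\\
Now $F$ is arbitrary again.

\begin{theorem}\label{Temp}
If $V$ is balanced, $\chi$ is unitary and $\tau$ is irreducible and tempered, then $\dim\Hom_H(\tau,\chi)\leq1$.
\end{theorem}

\begin{proof}
For archimedean $F$ this bound is known for all irreducible representations and all characters. For $E=F\times F$ and $D=\R,\cc,\mathbb H$ it is \cite[Theorem 1.1]{LX}; when $D=F$, the case that we need is already in \cite{CS}. For $E/F=\cc/\R$ and $D=\R,\mathbb H$ it is \cite[Theorems 1.1 and 5.1]{Lu2}.

For non-archimedean $F$ we use the argument of Gelfand and Kazhdan \cite{GK}. Suppose that $\Hom_H(\tau,\chi)\neq0$. Since $\tau$ and $\chi$ are unitary, complex conjugation gives a non-zero $\ell'\in\Hom_H(\widetilde\tau,\chi^{-1})$, which we fix. For $\phi\in C_c^\infty(G)$ the vector $\tau(\phi)\ell'$ lies in $\tau$. The map $\phi\mapsto\phi^*$, where $\phi^*(g)=\omega(g)^{-1}\phi(u^{-1}g^{-1}u)$, is an anti-automorphism of the convolution algebra.

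Let $0\neq\ell\in\Hom_H(\tau,\chi)$ and put $f(\phi)=\ell(\tau(\phi)\ell')$. Theorem \ref{Group} gives $f(\phi_1*\phi_2)=f(\phi_2^**\phi_1^*)$. By irreducibility, it follows that $\ell\circ\tau(\phi)=0$ if and only if $\tau(\phi^*)\ell'=0$. So the kernel of the equivariant surjection $C_c^\infty(G)\to\widetilde\tau$, $\phi\mapsto\ell\circ\tau(\phi)$, does not depend on $\ell$. By Schur's lemma, $\ell$ is unique up to a scalar.
\end{proof}

\section{Proof of theorems I and III}\label{SecEnd}

\begin{proof}[Proof of Theorem III]
After twisting by a power of $\nu$, we may assume that $\omega$ is unitary. Suppose that $\Sh_\omega(I)\neq0$. Choose $s$ large and outside the countable set of Lemma \ref{Key}. By Corollary \ref{Back},
$$\dim\Sh_\omega(I)\leq\dim\Hom_{G_n\times G_n}(I,\chi_s).$$
By Lemma \ref{Key}, the right side is either equal to $1$ or bounded by $\dim\Hom_{H_0}(\tau_0,\chi_s)$. Here $\tau_0$ is an irreducible tempered standard module and $H_0$ has two blocks of equal size. Finally,
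$$\dim\Hom_{H_0}(\tau_0,\chi_s)\leq\dim\Sh_\omega(\tau_0)\leq\dim\Hom_{H_0}(\tau_0,\chi_0)\leq1,$$
by Theorem II with $p=q$, Corollary \ref{Back} and Theorem \ref{Temp} respectively.
\end{proof}

\begin{proof}[Proof of Theorem I]
If $E=F\times F$, we may assume $p\leq q$ and apply Theorems II and III. If $E$ is a field then $V$ is balanced, and a twist by a power of $\nu$ makes $\chi$ unitary. So Lemma \ref{Key} and Theorem \ref{Temp} apply. The statement about irreducible representations follows, since each of them is a quotient of a standard module.
\end{proof}

\end{document}
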